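\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\sq}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ii}{^{-1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[A short proof of the Lesch--Mesland theorem]{A short proof of the
Lesch--Mesland theorem on sums of regular self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

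\begin{abstract}
Lesch and Mesland proved that a weakly anticommuting pair $(S,T)$ of regular
self-adjoint operators in a Hilbert $C^*$-module has a regular self-adjoint
sum. We give a short elementary proof. One identity shows that $S+T+\mu$ is a
perturbation of relative bound one of the invertible product
$\mu\ii(T+\mu)(S+\mu)$, and a Neumann series then yields dense range. We
recover all the additional assertions of their theorem. The same argument shows
that the sum of a weakly commuting pair has a regular self-adjoint closure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The sum of two self-adjoint operators need not be self-adjoint, and in a Hilbert
$C^*$-module a self-adjoint operator need not have a resolvent. A theorem on
sums in Hilbert modules has to overcome both obstacles. We recall the classical
perturbation argument on which this note is modelled and the known results for
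modules. We then state the theorem and explain where our proof is shorter.

\subsection{Perturbations of relative bound one}

Let $L$ be an invertible operator and suppose that $\|Vx\|\le\|Lx\|$ on its
domain. Then $L-sV$ is invertible for $0\le s<1$, by a Neumann series. Under
further hypotheses one can let $s\to1$ and conclude that $L-V$ has dense range.
This is the scheme of W\"ust's extension \cite{Wus71} of the Kato--Rellich
theorem and of Chernoff's theorem on dissipative operators \cite{Che72}; see
also Okazawa \cite{Oka73}. Kaad and Lesch \cite[Sec.~4]{KL12} carried W\"ust's
theorem over to Hilbert modules by means of the local--global principle
\cite{Pie06,KL12}, which reduces regularity to a question about Hilbert spaces.
We borrow the scheme, but none of these theorems.

\subsection{Sums in Hilbert modules}

The unbounded Kasparov product leads to sums $S+T$ for which $ST+TS$ is of lower
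order. The results of \cite{Mes14,KL12,MR16} cover anticommutators, or
commutators, that are controlled by one of the two summands. Lesch and Mesland
\cite{LM19} allowed control by both.

We know of two proofs of their theorem. The published one first shows that the
hypotheses are symmetric in $S$ and $T$, by passing to a weakly commuting pair
and applying a perturbation lemma \cite[Secs.~2.4, 3.2]{LM19}. It then estimates
the two-parameter family $S+T+\lambda\ii TS+\mu$, establishes a domain inclusion
of third order, and commutes $S$ through the inverses of this family
\cite[Lemmas~4.2--4.4]{LM19}. The second proof is also due to Lesch and Mesland
and is described by van den Dungen \cite[Sec.~2 and Appendix]{Dun19}. It starts
from the same domain results, constructs an approximate identity that
asymptotically commutes with a weakly commuting pair, and obtains regularity
from the local--global principle. A third route, through the contour integral of
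Da Prato and Grisvard \cite{DPG75}, is outlined without details in
\cite[Sec.~6]{LM19}.

\subsection{The main result}

For operators $S,T$ with domains $\sD(S),\sD(T)$ put
\[
  \sF:=\{x\in\sD(S)\cap\sD(T)\mid Sx\in\sD(T),\ Tx\in\sD(S)\}.
\]

\begin{theorem}[{Lesch--Mesland \cite[Theorem 1.1]{LM19}}]\label{t.intro}
Let $E$ be a Hilbert module over a $C^*$-algebra $B$, let $S,T$ be regular
self-adjoint operators in $E$, and let $K:=ST+TS$ on $\sF$. Suppose that there
are $c,\lambda_0>0$ and a core $\sE$ for $T$ such that
\begin{enumerate}
\item[(i)] $\inn{Kx,Kx}\le c^2\bigl(\inn{x,x}+\inn{Sx,Sx}+\inn{Tx,Tx}\bigr)$
  for all $x\in\sF$;
\item[(ii)] $(S+\lambda)\ii\sE\subset\sF$ for all $\lambda\in i\R$ with
  $|\lambda|\ge\lambda_0$.
\end{enumerate}
Then $S+T$, with domain $\sD(S)\cap\sD(T)$, is self-adjoint and regular. In
particular $S+T+z$ maps this domain bijectively onto $E$ for every
$z\in\C\setminus\R$.
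\end{theorem}

We also prove the detailed form \cite[Theorem 2.6]{LM19} in full; it is Theorem
\ref{t.main} below. The applications to $S^2+T^2$ and to the Kasparov product
made in \cite{LM19} are not revisited.

The idea is to fix one large $\mu\in i\R$ and to write
\[
   S+T+\mu=L-V,\qquad L=\mu\ii(T+\mu)(S+\mu),\quad V=\mu\ii TS.
\]
Expanding $\inn{Lx,Lx}$ gives
\begin{equation}\label{eq.idea}
   \inn{Lx,Lx}\ge\inn{Vx,Vx}+\tfrac12\bigl(\inn{Sx,Sx}+\inn{Tx,Tx}
        +|\mu|^2\inn{x,x}\bigr),\qquad x\in\sF .
\end{equation}
This inequality does three things. It shows that $L$ has closed range, which
settles the only domain question we meet. It shows that $VL\ii$ is a
contraction, so that $L-sV$ is invertible for $0\le s<1$. Finally, the spare
term $\frac12\inn{Sx,Sx}$ absorbs the one cross term that appears as $s\to1$.
The limit is then a norm limit in $E$, so no weak compactness or localization is
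needed. The proof of Theorem \ref{t.intro} uses neither the symmetry of the
hypotheses nor any commutation of resolvents.

The approximating operators $L-sV$ and their relation to the product $L$ are
taken from \cite[Sec.~4]{LM19}; the same approximate factorization is familiar
from splitting methods \cite{DR56}. Inequality \eqref{eq.idea} is the diagonal
case $\lambda=\mu$ of the estimate behind \cite[Lemma 4.2]{LM19}. Our
contribution is the observation that this case can be proved first, in a few
lines, and that it suffices.

\subsection{Outline}

Section \ref{s.main} fixes notation and states the detailed theorem. Sections
\ref{s.product} and \ref{s.sum} contain the whole proof of Theorem
\ref{t.intro}. Section \ref{s.rest} derives the remaining assertions, and
Section \ref{s.appl} records two applications.

\section{Weakly anticommuting operators and the main theorem}\label{s.main}

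\subsection{Notation}

Inner products are linear in the second variable, and $\sL(E)$ is the algebra of
bounded adjointable operators on $E$. We write $\sq{x}:=\inn{x,x}$ and
$\re b:=\frac12(b+b^*)$ for $b\in B$. Expanding
$\sq{r^{1/2}u\mp r^{-1/2}v}\ge0$ gives
\begin{equation}\label{eq.young}
   \pm2\re\inn{u,v}\le r\sq{u}+r\ii\sq{v},\qquad r>0 .
\end{equation}
If $R$ is symmetric, $v\in\sD(R)$ and $\mu\in i\R$, then $\inn{v,Rv}$ is
self-adjoint. Hence
\begin{equation}\label{eq.pyth}
   \re\inn{v,\mu Rv}=0,\qquad \sq{(R+\mu)v}=\sq{Rv}+|\mu|^2\sq{v}.
\end{equation}

From the theory of regular operators we need only the range criterion
\cite[Lemmas 9.7, 9.8]{Lan95}, \cite[Prop.~4.1]{KL12}: \emph{a closed, densely
defined, symmetric operator $R$ is self-adjoint and regular if and only if
$R+\mu$ and $R-\mu$ have dense range for some $\mu\in i\R\setminus\{0\}$.} In
that case $R+z:\sD(R)\to E$ is bijective for every $z\in\C\setminus\R$. Its
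inverse lies in $\sL(E)$, has adjoint $(R+\bar z)\ii$, and has norm at most
$|\operatorname{Im}z|\ii$. Consequently a subspace of $\sD(R)$ is a core if and
only if its image under $R+z$ is dense.

\subsection{Weakly anticommuting operators}

\begin{dfn}[{\cite[Def.~2.1]{LM19}}]
A pair $(S,T)$ of regular self-adjoint operators is \emph{weakly anticommuting}
if it satisfies (i) and (ii) of Theorem \ref{t.intro}. It is \emph{weakly
commuting} if it satisfies them with $K:=TS-ST$.
\end{dfn}

In \cite{LM19} the three terms in (i) carry separate constants. This is the same
condition, as one sees by taking their maximum for $c^2$.

Until Section \ref{s.appl} we fix a weakly anticommuting pair and put $D:=S+T$
on $\sD(S)\cap\sD(T)$. The operator $D$ is symmetric, and $\sF$ is dense because
it contains $(S+i\lambda_0)\ii\sE$. We call $\mu$ \emph{admissible} if
\[
   \mu\in i\R,\qquad |\mu|\ge\max\{1,\lambda_0,4c\}.
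\]

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorem 2.6]{LM19}}]\label{t.main}
The operator $D$ is self-adjoint and regular, and the following hold.
\begin{enumerate}
\item There is $C>0$ such that, for all $x\in\sD(S)\cap\sD(T)$,
\[
  C\ii\bigl(\sq{x}+\sq{Dx}\bigr)\le\sq{x}+\sq{Sx}+\sq{Tx}
      \le C\bigl(\sq{x}+\sq{Dx}\bigr).
\]
\item For admissible $\lambda,\mu$ one has
$(T+\mu)\ii\sD(S)=\sF=(S+\lambda)\ii\sD(T)$, that is,
\[
  \ran\bigl((T+\mu)\ii(S+\lambda)\ii\bigr)=\sF
     =\ran\bigl((S+\lambda)\ii(T+\mu)\ii\bigr).
\]
\item Let $\lambda,\mu$ be admissible with $0<\mu/\lambda<1$, and put
$A_\lambda:=D+\lambda\ii TS$ on $\sF$. Then $A_\lambda+\mu:\sF\to E$ is
bijective and its inverse lies in $\sL(E)$. For fixed $\mu$ and
$|\lambda|\to\infty$,
\[
   (D+\mu)(A_\lambda+\mu)\ii y\to y\qquad\text{for every }y\in E,
\]
and $(A_\lambda+\mu)\ii\to(D+\mu)\ii$ in operator norm. In fact
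\[
   \bigl\|(A_\lambda+\mu)\ii-(D+\mu)\ii\bigr\|\le 4/|\lambda| .
\]
\item The submodule $\sF$ is a core for each of $S$, $T$ and $D$.
\end{enumerate}
\end{theorem}

\section{The product $(T+\mu)(S+\mu)$}\label{s.product}

For admissible $\mu$ define
\begin{align*}
   L_\mu&:=\mu\ii(T+\mu)(S+\mu)=D+\mu+\mu\ii TS &&\text{on }\sF,\\
   N_\mu(x)&:=\sq{Sx}+\sq{Tx}+|\mu|^2\sq{x} &&\text{for }x\in\sD(S)\cap\sD(T).
\end{align*}
Since $|\mu|\ge1$, hypothesis (i) gives $\sq{Kx}\le c^2N_\mu(x)$ on $\sF$.

\subsection{The basic estimate}

\begin{lemma}\label{l.est}
For admissible $\mu$ and $x\in\sF$,
\begin{align}
   \sq{L_\mu x}&\ge\sq{\mu\ii TSx}+\tfrac12N_\mu(x),\label{eq.L}\\
   \sq{(D+\mu)x}&\ge\tfrac12N_\mu(x).\label{eq.D}
\end{align}
\end{lemma}

\begin{proof}
Applying \eqref{eq.pyth} to $T$ and then to $S$, we get
\begin{align*}
  \sq{L_\mu x}&=\sq{\mu\ii T(S+\mu)x}+\sq{(S+\mu)x}\\
     &=\sq{\mu\ii TSx+Tx}+\sq{Sx}+|\mu|^2\sq{x}\\
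     &=\sq{\mu\ii TSx}+N_\mu(x)+2\re\inn{Tx,\mu\ii TSx}.
\end{align*}
Also $\re\inn{Tx,\mu\ii STx}=0$ by \eqref{eq.pyth}. We may therefore replace
$TS$ by $K$ in the last term, which becomes $2\re\inn{\bar\mu\ii Tx,Kx}$. In the
same way,
\[
  \sq{(D+\mu)x}=N_\mu(x)+\inn{Sx,Tx}+\inn{Tx,Sx}
               =N_\mu(x)+2\re\inn{\tfrac12x,Kx}.
\]
Both $v=\bar\mu\ii Tx$ and $v=\frac12x$ satisfy $\sq{v}\le|\mu|^{-2}N_\mu(x)$.
For such $v$, \eqref{eq.young} with $r=c|\mu|$ gives
\[
   -2\re\inn{v,Kx}\le\frac{2c}{|\mu|}\,N_\mu(x)\le\tfrac12N_\mu(x).\qedhere
\]
\end{proof}

\subsection{Invertibility}

\begin{lemma}\label{l.inv}
For admissible $\mu$ the map $L_\mu:\sF\to E$ is bijective. Moreover
$(S+\mu)\sF=\sD(T)$ and $L_\mu\ii=\mu(S+\mu)\ii(T+\mu)\ii$.
\end{lemma}

\begin{proof}
The map is injective by \eqref{eq.L}. By (ii) its range contains the dense
subspace $(T+\mu)\sE$. To see that the range is closed, let $x_n\in\sF$ and
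$L_\mu x_n\to y$. By \eqref{eq.L} the sequences $x_n$, $Sx_n$, $Tx_n$, $TSx_n$
are Cauchy. By (i) so is $Kx_n$, and hence so is $STx_n$. Since $S$ and $T$ are
closed, $x:=\lim x_n$ lies in $\sF$ and $L_\mu x=y$.

Thus $T+\mu$ maps the subspace $(S+\mu)\sF$ of $\sD(T)$ onto $E$. As $T+\mu$ is
injective, this subspace is all of $\sD(T)$. The formula for $L_\mu\ii$ follows.
\end{proof}

\section{From the product to the sum}\label{s.sum}

\subsection{Removing the second order term}

\begin{prop}\label{p.key}
Let $\mu$ be admissible and $0<t\le1$. For every $y\in E$ the equation
\[
    (D+\mu)x+t\mu\ii TSx=y
\]
has a unique solution $x=x_t\in\sF$. It satisfies $\|(D+\mu)x_t-y\|\le\|y\|$,
and $(D+\mu)x_t\to y$ as $t\to0$.
\end{prop}

\begin{proof}
By Lemma \ref{l.inv} and \eqref{eq.L}, $Q:=\mu\ii TSL_\mu\ii$ is a linear
contraction of the Banach space $E$. With $s:=1-t$ the equation reads
$(1-sQ)L_\mu x=y$. By the Neumann series, $1-sQ$ has an inverse of norm at most
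$1/t$, so there is a unique solution $x\in\sF$. Put
$w:=\mu\ii TSx=Q(1-sQ)\ii y$. Then
\[
    y-(D+\mu)x=tw,\qquad \|tw\|\le\|y\|,\qquad L_\mu x=y+sw .
\]
The maps $y\mapsto tw$ are linear contractions, so it suffices to prove that
$tw\to0$ for $y$ in the dense subspace $\sD(T)$.

For such $y$ we have $\inn{y,w}=\inn{\bar\mu\ii Ty,Sx}$. Using \eqref{eq.L}, and
then \eqref{eq.young} with $r=2$ together with $s\le1\le|\mu|$, we obtain
\begin{align*}
  \sq{w}+\tfrac12\sq{Sx}\le\sq{y+sw}
     &=\sq{y}+2\re\inn{s\bar\mu\ii Ty,Sx}+s^2\sq{w}\\
     &\le\sq{y}+2\sq{Ty}+\tfrac12\sq{Sx}+s^2\sq{w}.
\end{align*}
The terms $\frac12\sq{Sx}$ cancel, and $1-s^2\ge t$. Hence
$t\sq{w}\le\sq{y}+2\sq{Ty}$, and
\[
   \|tw\|^2\le t\bigl(\|y\|^2+2\|Ty\|^2\bigr)\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Self-adjointness and regularity}\label{ss.sa}

\begin{proof}[Proof of Theorem \ref{t.intro}]
Let $D_0$ be the closure of the densely defined symmetric operator $D|_\sF$, and
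let $\mu$ be admissible. Proposition \ref{p.key}, applied to $\mu$ and to
$-\mu$, shows that $D_0\pm\mu$ have dense range. Hence $D_0$ is self-adjoint and
regular.

By \eqref{eq.D}, a sequence in $\sF$ that is Cauchy for the graph norm of $D$ is
Cauchy for the graph norms of $S$ and of $T$. As $S$ and $T$ are closed,
$D_0\subset D$. Since $D$ is symmetric, $D\subset D^*\subset D_0^*=D_0$. Thus
$D=D_0$.
\end{proof}

\section{The remaining assertions}\label{s.rest}

We now prove parts (1)--(4) of Theorem \ref{t.main}.

\subsection{Graph norms: part (1)}

Section \ref{ss.sa} shows that $\sF$ is a core for $D$, and that every
$x\in\sD(S)\cap\sD(T)$ is the limit of a sequence $x_n\in\sF$ with $Sx_n\to Sx$
and $Tx_n\to Tx$. So \eqref{eq.D} holds on all of $\sD(S)\cap\sD(T)$. Together
with \eqref{eq.pyth} and $\sq{Dx}\le2\sq{Sx}+2\sq{Tx}$, this gives (1) with
$C=2|\mu|^2$ for any admissible $\mu$.

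\subsection{Domains and cores: parts (2) and (4)}

Lemma \ref{l.inv} contains one half of (2). For the other half we use the
doubling device of \cite[Secs.~2.4, 3.2]{LM19}. The estimate it requires is
again \eqref{eq.L}.

\begin{lemma}\label{l.sym}
For admissible $\mu$ one has $(T+\mu)\sF=\sD(S)$.
\end{lemma}

\begin{proof}
In $E\oplus E$ consider the regular self-adjoint operators $\hat S,\hat T$ and
their commutator $\hat K=\hat S\hat T-\hat T\hat S$ on $\sF\oplus\sF$, given by
\[
  \hat S=\begin{pmatrix}S&0\\0&-S\end{pmatrix},\qquad
  \hat T=\begin{pmatrix}0&T\\T&0\end{pmatrix},\qquad
  \hat K=\begin{pmatrix}0&K\\-K&0\end{pmatrix}.
\]
By Lemma \ref{l.inv} for $\pm\mu$, the operator $\hat S+\mu$ maps $\sF\oplus\sF$
bijectively onto $\sD(\hat T)$. Hence
$M:=(\hat T+\mu)(\hat S+\mu):\sF\oplus\sF\to E\oplus E$ is bijective. For
$x=(x_1,x_2)\in\sF\oplus\sF$, \eqref{eq.pyth}, \eqref{eq.L} and (i) give
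\begin{align*}
  \sq{Mx}&=|\mu|^2\bigl(\sq{L_\mu x_1}+\sq{L_{-\mu}x_2}\bigr)\\
   &\ge\tfrac12|\mu|^2\bigl(N_\mu(x_1)+N_\mu(x_2)\bigr)\ge8\sq{\hat Kx}.
\end{align*}
So $\|\hat KM\ii\|<1$, and $(\hat S+\mu)(\hat T+\mu)=(1+\hat KM\ii)M$ maps
$\sF\oplus\sF$ onto $E\oplus E$. As $\hat S+\mu$ is injective,
$(\hat T+\mu)(\sF\oplus\sF)=\sD(\hat S)$.

Given $u\in\sD(S)$, choose $x_1,x_2\in\sF$ with $(\hat T+\mu)(x_1,x_2)=(u,0)$.
Adding the two components gives $(T+\mu)(x_1+x_2)=u$. The inclusion
$(T+\mu)\sF\subset\sD(S)$ holds by the definition of $\sF$.
\end{proof}

This proves (2). In particular $(S+\mu)\sF$ and $(T+\mu)\sF$ are dense, so $\sF$
is a core for $S$ and for $T$. We have already seen that it is a core for $D$,
so (4) holds.

\subsection{Resolvent approximation: part (3)}

Bijectivity and strong convergence are Proposition \ref{p.key} with
$t=\mu/\lambda$. For adjointability write, as in \cite[Lemma 4.1]{LM19},
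\[
   A_\lambda+\mu=\bigl(1-(\lambda-\mu)L_\lambda\ii\bigr)L_\lambda .
\]
By Lemma \ref{l.inv}, $L_\lambda\ii$ lies in $\sL(E)$ and has norm at most
$|\lambda|\ii$. Since $|\lambda-\mu|<|\lambda|$, the first factor is invertible
in $\sL(E)$. Hence $(A_\lambda+\mu)\ii\in\sL(E)$.

Finally let $y,z\in E$ and $x:=(A_\lambda+\mu)\ii y$. Since
$y-(D+\mu)x=\lambda\ii TSx$,
\[
  \inn{z,(D+\mu)\ii y-x}=\lambda\ii\inn{T(D-\mu)\ii z,\,Sx}.
\]
By \eqref{eq.D}, now valid on $\sD(D)$, and by Proposition \ref{p.key},
\[
   \|T(D-\mu)\ii z\|\le\sqrt2\,\|z\|,\qquad
   \|Sx\|\le\sqrt2\,\|(D+\mu)x\|\le2\sqrt2\,\|y\| .
\]
Therefore $\|(D+\mu)\ii y-x\|\le4\|y\|/|\lambda|$. This completes the proof of
Theorem \ref{t.main}.\qed

\section{Applications}\label{s.appl}

\subsection{Weakly commuting pairs}

Van den Dungen \cite[Prop.~2.4]{Dun19} showed that the sum of a weakly commuting
pair is essentially self-adjoint, and did not pursue the regularity of its
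closure. Our argument gives both.

\begin{theorem}
If $(S,T)$ is weakly commuting, then the closure of $S+T$ is self-adjoint and
regular, and $\sF$ is a core for it.
\end{theorem}

\begin{proof}
The proofs of \eqref{eq.L}, Lemma \ref{l.inv} and Proposition \ref{p.key} apply
unchanged to $K=TS-ST$; the sign in $K$ was needed there only for \eqref{eq.D},
which these proofs do not use. Hence the closure $D_0$ of $(S+T)|_\sF$ is
self-adjoint and regular. The closure of $S+T$ is a symmetric extension of
$D_0$, so it equals $D_0$.
\end{proof}

\subsection{Norm estimates suffice}

In \cite[Remark 2.5]{LM19} the form estimate (i) is deduced from a norm estimate
when only one of $S,T$ occurs on the right-hand side. Paschke's argument for
bounded module maps \cite[Theorem 2.8]{Pas73} removes this restriction.

\begin{prop}
If $\|Kx\|\le a\bigl(\|x\|+\|Sx\|+\|Tx\|\bigr)$ for all $x\in\sF$ and some
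$a>0$, then \textup{(i)} holds with $c=3a$.
\end{prop}

\begin{proof}
Let $x\in\sF$ and $\varepsilon>0$. Put $n:=\sq{x}+\sq{Sx}+\sq{Tx}$ and
$b:=(n+\varepsilon)^{-1/2}$, an element of the unitization of $B$. Then
$xb\in\sF$. Since $bnb\le1$, each of $xb$, $S(xb)$, $T(xb)$ has norm at most
$1$. Hence $b\sq{Kx}b=\sq{K(xb)}\le9a^2$, that is,
$\sq{Kx}\le9a^2(n+\varepsilon)$. Now let $\varepsilon\to0$.
\end{proof}

\end{document}
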